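\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\ad}{A}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Capacity and dimension of random cutout sets]{Capacity and dimension of inhomogeneous random cutout sets}
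\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Poissonian cutout set driven by an arbitrary $Q$-regular measure, we determine the hitting probabilities and the tail probabilities of the Hausdorff dimension up to a constant factor. This gives a formula for the cutout dimension without either of the hypotheses in a theorem of Ojala, Suomala and Wu. For the Hausdorff measure on a strongly separated self-conformal set, we prove extinction at the critical intensity and confirm their conjecture that the dimension is almost surely constant on non-extinction. The method also extends Kahane's capacity criterion for Dvoretzky coverings to convex shapes in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A cutout set is what remains of a metric space after a countable family of open balls has been removed. We study the following random model. Let $(X,d)$ be a compact metric space with a \emph{$Q$-regular} Borel measure $\HH$, where $Q>0$. This means that for some constants $0<c_0\le C_0<\infty$,
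\begin{equation}\label{eq:reg}
c_0r^Q\le\HH(B(x,r))\le C_0r^Q\qquad(x\in X,\ 0<r\le1).
\end{equation}
Put $\rho(dr)=r^{-Q-1}dr$. Given $\gamma>0$, take a Poisson process $\mathcal Y$ on $X\times(0,1)$ of intensity $\gamma\HH\times\rho$, and set
\[
E=X\setminus\bigcup_{(x,r)\in\mathcal Y}B(x,r),\qquad E_t=X\setminus\bigcup_{(x,r)\in\mathcal Y,\ r>t}B(x,r).
\]
The two basic quantities are the critical intensity $\gamma_0=\sup\{\gamma:\PP(E\ne\varnothing)>0\}$ and the \emph{cutout dimension}, which is the essential supremum of $\dim_HE$. We use the convention $\dim_H\varnothing=0$.

Such questions go back to Dvoretzky \cite{Dv} and Mandelbrot \cite{Man}. On the circle, Shepp \cite{Sh} found the exact condition for random arcs to cover everything, and Kahane \cite{Ka90} characterised the compact sets that are covered by the vanishing of a capacity. For Lebesgue measure in higher dimensions the cutout dimension is classical \cite{EH,Za}, and extinction at the critical intensity was proved in \cite{BJT,Br}. Estimates in metric spaces appear in \cite{HJ,Za}.

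Ojala, Suomala and Wu \cite{OSW} discovered that for inhomogeneous $\HH$ the answer is governed by average densities. For $0<t<1$ one has
\[
p(x,t):=\PP(x\in E_t)=t^{\gamma\ad(\HH,x,t)},\qquad
\ad(\HH,x,t)=\frac1{-\log t}\int_t^1\HH(B(x,r))\,\rho(dr).
\]
Let $\Delta(\alpha)$ be the set of $x$ with $\ad(\HH,x,t)\to\alpha$ as $t\downarrow0$, and let
\[
f(\alpha)=\dim_H\Delta(\alpha),\qquad m(\gamma)=\sup\{f(\alpha)-\gamma\alpha:\Delta(\alpha)\ne\varnothing\}.
\]
By \cite[Theorem 1.1]{OSW}, the cutout dimension is $m(\gamma)$ if $m(\gamma)\ge0$, and $E=\varnothing$ almost surely if $m(\gamma)<0$, under two hypotheses. The first is the continuity of $f$ in the interior of the interval spanned by the average densities. The second is the large deviation bound $\HH\{x:\ad(\HH,x,r)<\beta\}=O(r^{Q-f(\beta)-\varepsilon})$, for all $\varepsilon>0$ and all $\beta$ up to the essential supremum of the upper average density. Some hypothesis is needed for this formula, since all the sets $\Delta(\alpha)$ may be empty. The theorem also does not decide whether $E$ is empty when $m(\gamma)=0$.

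We remove both hypotheses and give a criterion for extinction that is valid for every $\gamma$. To state it, let $\cP(K)$ denote the Borel probability measures with $\mu(K)=1$, and define
\begin{gather*}
\Phi(x,y)=\exp\Big(\gamma\int_0^1\HH\big(B(x,r)\cap B(y,r)\big)\,\rho(dr)\Big),\qquad I(\mu)=\iint\Phi\,d\mu\,d\mu,\\
\dim_\gamma\mu=\essinf_{x\sim\mu}\ \liminf_{r\downarrow0}\Big(\frac{\log\mu(B(x,r))}{\log r}-\gamma\ad(\HH,x,r)\Big).
\end{gather*}
For a nonempty Borel set $K\subset X$ and $s\ge0$, put
\begin{align*}
D_\gamma(K)&=\sup\{\dim_\gamma\mu:\mu\in\cP(K)\},\\
\capa(K)&=\sup\{I(\mu)^{-1}:\mu\in\cP(K)\},\\
\capa_s(K)&=\sup\{I(\mu)^{-1}:\mu\in\cP(K),\ \dim_\gamma\mu>s\},
\end{align*}
where an empty supremum is zero.

\begin{theorem}\label{thm:main}
Let $\HH$ be any $Q$-regular measure on $X$. There is $C<\infty$, depending only on $X$, $\HH$ and an upper bound for $\gamma$, such that for all nonempty Borel sets $K\subset X$ and all $s\ge0$,
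\begin{gather}
\capa(K)\le\PP(E\cap K\ne\varnothing)\le C\capa(K),\label{eq:hit}\\
\capa_s(K)\le\PP\big(\dim_H(E\cap K)>s\big)\le C\capa_s(K).\label{eq:law}
\end{gather}
The essential supremum of $\dim_H(E\cap K)$ is $\max\{0,D_\gamma(K)\}$, and $E\cap K=\varnothing$ almost surely if $D_\gamma(K)<0$. In particular, the cutout dimension equals $\max\{0,D_\gamma(X)\}$, and $\gamma_0$ is the unique zero of $\gamma\mapsto D_\gamma(X)$.
\end{theorem}

A bounded $Q$-regular space that is Borel in its completion is also covered: work in the completion and take the space itself as $K$.

Our first application, Theorem \ref{thm:conf}, concerns the Hausdorff measure on a strongly separated self-conformal set. There $\PP(E\neq\varnothing)$ is comparable to $\max\{0,\gamma_0-\gamma\}$, so $E$ is empty at $\gamma=\gamma_0$. For $\gamma<\gamma_0$, almost surely on $\{E\ne\varnothing\}$ we have $\dim_HE=m(\gamma)$, and $E$ is the support of the natural random measure. This confirms the two conjectures in \cite[Remark 3.4]{OSW} for this measure. We also find the almost sure dimension when the measure is multiplied by a continuous density, in which case the dimension can be random.

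The second application is to Dvoretzky coverings, which have deterministic radii. Kahane \cite{Ka90} treated homothetic simplices in $\T^N$ and left balls and cubes open. Recently Zhou \cite{Zh} found the criterion for covering the whole torus by uniformly distributed Euclidean balls, and Anttila and Myllyoja \cite{AM} proved the capacity criterion for arbitrary measures on the line. Theorem \ref{thm:torus} gives the capacity criterion in every dimension, for every convex shape, every Borel target and every density bounded away from $0$ and $\infty$. In \cite{AM}, the critical constant for radii $an^{-1/Q}$ on self-conformal subsets of $\R$ was also computed. The behaviour at that constant was left open and was suspected to depend on the set. Theorem \ref{thm:dvQ} shows that covering always occurs there, in any ambient dimension.

The main point is the upper bound in \eqref{eq:hit}. We cut every removed set into dyadic pieces and remove the pieces independently. This can only increase the survival probability, and it turns the model into independent percolation on a tree, where a theorem of Lyons \cite{Ly} applies. The closest earlier idea is in \cite{Zh}, where positive association is used to compare the uncovered cells with independently evolving ones. Our comparison is an interpolation in the style of Slepian's lemma. Comparing tree energies with Euclidean energies goes back to \cite{BP,PP}, and measuring dimension by intersection with an independent random set to \cite{Ha,Pe}. The lower bounds use the second moment method of Billard and Kahane \cite{Ka85}.

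Section \ref{sec:aux} contains the capacity estimates, for a wider class of models, and ends with the proof of Theorem \ref{thm:main}. Sections \ref{sec:conf} and \ref{sec:dv} contain the two applications. The Gibbs measures needed in Section \ref{sec:conf} are constructed in the Appendix.

\section{Capacity estimates}\label{sec:aux}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Closed balls are denoted by $\cB(x,r)$, and $\mu_F=\mu|_F/\mu(F)$. Probability spaces are complete.

Let $X$ be a compact doubling metric space. A \emph{cutout model} on $X$ consists of a $\sigma$-finite measure space $(Z,\Lambda)$ and open sets $U_z\subset X$, $z\in Z$, such that $\{z:F\subset U_z\}$ is measurable for each compact $F$. Its cutout set $E$ is the complement of the union of the $U_z$ over a Poisson process of intensity $\Lambda$. For nonempty compact $F$, put
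\[
\Phi(F)=\exp\big(\Lambda\{z:F\subset U_z\}\big)\in[1,\infty],\qquad\Phi(x,y)=\Phi(\{x,y\}).
\]
This agrees with the notation of the Introduction. Note that $\Phi(F)$ decreases as $F$ grows. Define $I$ and $\capa$ as before, and let
\[
I_t(\mu)=\iint d(x,y)^{-t}\Phi(x,y)\,d\mu(x)\,d\mu(y).
\]
Our only assumption on the model is that for some $0<c\le1\le M<\infty$,
\begin{equation}\label{eq:P}
\Phi(x,y)\le M\,\Phi\big(\cB(x,c\,d(x,y))\big)\qquad\text{for all }x\ne y.
\end{equation}

\begin{theorem}\label{thm:gen}
Assume \eqref{eq:P}. There is $C=C(X,c,M)$ such that the following hold for all Borel sets $K\subset X$ and all $s\ge0$.
\begin{enumerate}[\upshape(i)]
\item $\capa(K)\le\PP(E\cap K\ne\varnothing)\le C\capa(K)$.
\item $\kappa_s(K)\le\PP(\dim_H(E\cap K)>s)\le C\kappa_s(K)$, where
\[
\kappa_s(K)=\sup\{I(\mu)^{-1}:\mu\in\cP(K),\ I_t(\mu)<\infty\text{ for some }t>s\}.
\]
\end{enumerate}
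\end{theorem}

By Assouad's theorem \cite{As}, $(X,d^{1/2})$ has a bi-Lipschitz embedding in some $\R^N$. Passing to the image preserves \eqref{eq:P}, with another $c$, and doubles both the Hausdorff dimensions and the exponents $t$. So in the proof of Theorem \ref{thm:gen} we may assume that $X\subset[0,1)^N$ and that $d(x,y)=|x-y|$ is given by the maximum norm.

\subsection{Upper bound for the hitting probability}

Let $V$ be a finite set and let $w=(w_A)$ be nonnegative numbers indexed by the nonempty sets $A\subset V$. Choose each $A$ independently with probability $1-e^{-w_A}$. Let $R$ be the set of points that lie in no chosen set, and put $\Sigma(w)=\PP_w(R\ne\varnothing)$.

\begin{lemma}\label{lem:split}
For each $A$, let $\pi(A)$ be a partition of $A$, and put $w'_B=\sum_{A:\,B\in\pi(A)}w_A$. Then $\Sigma(w)\le\Sigma(w')$.
\end{lemma}

\begin{proof}
Let $R_A$ be the set left uncovered by the chosen sets other than $A$. Its law does not depend on $w_A$, and
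\[
\Sigma(w)=\PP_w(R_A\not\subset A)+e^{-w_A}\PP_w(\varnothing\ne R_A\subset A).
\]
The last term equals $\PP_w(\varnothing\ne R\subset A)$. Hence $\partial\Sigma/\partial w_A=-\PP_w(\varnothing\ne R\subset A)$. Along the segment $w(\tau)=(1-\tau)w+\tau w'$ this gives
\[
\frac{d}{d\tau}\Sigma(w(\tau))=\sum_Aw_A\Big(\PP_{w(\tau)}(\varnothing\ne R\subset A)-\sum_{B\in\pi(A)}\PP_{w(\tau)}(\varnothing\ne R\subset B)\Big).
\]
The events $\{\varnothing\ne R\subset B\}$, $B\in\pi(A)$, are disjoint and contained in $\{\varnothing\ne R\subset A\}$. So the derivative is nonnegative.
\end{proof}

We use Lyons' theorem \cite{Ly} (see also \cite{BPP}) in the following form. Retain the vertices of a finite rooted tree independently, and let $\varpi(v)>0$ be the probability that $v$ and all its ancestors are retained. Then the probability that some leaf is retained together with all its ancestors is at most
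\begin{equation}\label{eq:lyons}
2\Big(\min_\theta\sum_{v,v'}\frac{\theta(v)\theta(v')}{\varpi(v\wedge v')}\Big)^{-1}.
\end{equation}
Here $\theta$ runs over the probability measures on the leaves, and $v\wedge v'$ is the last common vertex of the paths from the root to $v$ and $v'$.

Fix a nonempty compact set $K\subset X$. Let $T$ be the tree whose $n$th generation $T_n$ consists of the half-open dyadic cubes $v\subset[0,1)^N$ of side $\ell(v)=2^{-n}$ that meet $K$. Put $K_v=\overline{K\cap v}$. Let $\partial T$ be the compact space of rays $\xi=(\xi_0,\xi_1,\dots)$, let $[v]$ be the set of rays through $v$, and let $\Pi(\xi)\in K$ be the point of $\bigcap_nK_{\xi_n}$. Define
\[
\Psi(\xi,\eta)=\sup\{\Phi(K_v):\xi,\eta\in[v]\}.
\]

\begin{lemma}\label{lem:tree}
If $q=\PP(E\cap K\ne\varnothing)>0$, then there is a probability measure $\theta$ on $\partial T$ with $\iint\Psi\,d\theta\,d\theta\le2/q$.
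\end{lemma}

\begin{proof}
Choose sets $Z_n\uparrow Z$ of finite measure, and define $\Phi_n$ like $\Phi$ with $\Lambda|_{Z_n}$ in place of $\Lambda$. Fix $n$, take $V=T_n$, and put
\[
A_z=\{v\in T_n:K_v\subset U_z\},\qquad w_A=\Lambda\{z\in Z_n:A_z=A\}.
\]
A cube containing a point of $E\cap K$ belongs to $A_z$ for no Poisson point $z$. Thus $q\le\Sigma(w)$.

For a vertex $v$ of generation at most $n$, let $\langle v\rangle$ be the set of cubes of $T_n$ contained in $v$. Any two such sets are nested or disjoint, so the maximal ones contained in $A\subset T_n$ form a partition $\pi(A)$. The resulting weights $w'$ are carried by the sets $\langle v\rangle$. Since $K_v$ is the union of the $K_{v'}$ with $v'\in\langle v\rangle$,
\begin{equation}\label{eq:path}
\sum_{B\supset\langle v\rangle}w'_B=\sum_{A\supset\langle v\rangle}w_A=\log\Phi_n(K_v).
\end{equation}
In the model with weights $w'$, whenever a set $B$ is chosen, delete the earliest vertex $v$ with $\langle v\rangle=B$. This is independent percolation on the first $n$ generations, and $\varpi(v)=1/\Phi_n(K_v)$ by \eqref{eq:path}. The set $R$ consists of the leaves that are retained together with all their ancestors.

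Put $\Psi_n(\xi,\eta)=\Phi_n(K_{\xi_n\wedge\eta_n})$. By Lemma \ref{lem:split} and \eqref{eq:lyons}, there is a probability measure $\theta_n$ on $\partial T$ with $\iint\Psi_n\,d\theta_n\,d\theta_n\le2/q$. The functions $\Psi_n$ are continuous and increase to $\Psi$. Any weak limit point $\theta$ of $(\theta_n)$ therefore satisfies $\iint\Psi_j\,d\theta\,d\theta\le2/q$ for all $j$. Now let $j\to\infty$.
\end{proof}

Points that are close in $X$ may be far apart in the tree. Condition \eqref{eq:P} is used only to control such pairs.

\begin{lemma}\label{lem:whitney}
If \eqref{eq:P} holds, then $I(\Pi_*\theta)\le ML\iint\Psi\,d\theta\,d\theta$ for every probability measure $\theta$ on $\partial T$, where $L=L(N,c)$.
\end{lemma}

\begin{proof}
We compare the level sets of the two kernels. Fix $\lambda>0$ and put
\[
\varrho(x)=\sup\big(\{0\}\cup\{0<r\le1:\Phi(\cB(x,r))>\lambda\}\big).
\]
The function $\varrho$ is $1$-Lipschitz, because $\cB(y,r-|x-y|)\subset\cB(x,r)$. Let $\mathcal W$ be the family of maximal cubes $v\in T$ with $\min_{K_v}\varrho>\ell(v)$. The root is not in $\mathcal W$, and every ray with $\varrho(\Pi\xi)>0$ passes through exactly one cube of $\mathcal W$. For $v\in\mathcal W$ we have
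\begin{equation}\label{eq:W}
\Phi(K_v)>\lambda\qquad\text{and}\qquad\ell(v)<\varrho\le4\ell(v)\ \text{ on }K_v.
\end{equation}
The first inequality holds because $K_v\subset\cB(x,\ell(v))$ for $x\in K_v$. The last holds because the parent $v^*$ of $v$ has side $2\ell(v)$ and $\varrho\le2\ell(v)$ at some point of $K_{v^*}$.

Suppose that $x=\Pi\xi$ and $y=\Pi\eta$ satisfy $\Phi(x,y)>M\lambda$. If $x\ne y$, then \eqref{eq:P} gives
\[
c|x-y|\le\min\{\varrho(x),\varrho(y)\}.
\]
If $x=y$ this is trivial, and $\varrho(x)>0$ because the sets $U_z$ are open, so that $\Phi(\cB(x,r))\uparrow\Phi(x,x)$ as $r\downarrow0$. In both cases $\xi\in[v]$ and $\eta\in[v']$ for some $v,v'\in\mathcal W$. By the Lipschitz property, $\varrho(x)$ and $\varrho(y)$ differ by a factor of at most $1+1/c$. Hence \eqref{eq:W} yields
\[
\max\Big\{\frac{\ell(v)}{\ell(v')},\frac{\ell(v')}{\ell(v)}\Big\}\le4+\frac4c,\qquad\dist(v,v')\le\frac4c\min\{\ell(v),\ell(v')\}.
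\]
Write $v\sim v'$ for this symmetric relation on $\mathcal W$. Each cube is related to at most $L=L(N,c)$ cubes. Therefore
\begin{align*}
(\theta\times\theta)\{\Phi(\Pi\xi,\Pi\eta)>M\lambda\}&\le\sum_{v\sim v'}\theta[v]\,\theta[v']\\
&\le L\sum_{v\in\mathcal W}\theta[v]^2\le L\,(\theta\times\theta)\{\Psi>\lambda\},
\end{align*}
where the last step uses \eqref{eq:W}. Integrate over $\lambda>0$.
\end{proof}

\subsection{The lower bound and the dimension}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
(i) Both $\PP(E\cap K\neq\varnothing)$ and $\capa(K)$ are the suprema of their values on compact subsets $F\subset K$. For the former this is Choquet's capacitability theorem, and for the latter it follows from $I(\mu_F)\le\mu(F)^{-2}I(\mu)$. So let $K$ be compact. The upper bound follows from Lemmas \ref{lem:tree} and \ref{lem:whitney}.

For the lower bound, let $E^{(n)}$ be the cutout set formed by the Poisson points in $Z_n$. For $\mu\in\cP(K)$, the variable $Y=\int_{E^{(n)}}\Phi_n(x,x)\,d\mu(x)$ satisfies
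\[
\EE Y=1,\qquad\EE Y^2=\iint\Phi_n(x,y)\,d\mu(x)\,d\mu(y)\le I(\mu).
\]
By the Cauchy--Schwarz inequality, $\PP(E^{(n)}\cap K\ne\varnothing)\ge1/I(\mu)$. The compact sets $E^{(n)}\cap K$ decrease to $E\cap K$, so the same bound holds for $E$.

(ii) Fix $t>0$. Call a Borel set \emph{$t$-large} if it carries a probability measure $\mu$ with $\iint|x-y|^{-t}\,d\mu\,d\mu<\infty$. For $0<\varepsilon<1$, consider an independent auxiliary model which removes the cubes $\{x:|x-z|<r\}$ with intensity $t2^{-N}r^{-N-1}\,dz\,dr$ on $\R^N\times(0,\varepsilon)$. Denote its cutout set by $E'_\varepsilon$ and its function $\Phi$ by $\Phi'_\varepsilon$.

Let $\delta=|x-y|>0$. The centres $z$ whose cube of radius $r$ contains $x$ and $y$ have volume $\prod_i(2r-|x_i-y_i|)_+$, and
\[
(2r-\delta)_+^N\le\prod_i(2r-|x_i-y_i|)_+\le(2r)^{N-1}(2r-\delta)_+\le(2r-\delta/N)_+^N .
\]
The last expression is the volume of $\{z:|z-x|<r-\delta/(2N)\}$. Hence the auxiliary model satisfies \eqref{eq:P} with $c=1/(2N)$ and $M=1$, for all $t$ and $\varepsilon$. Integrating in $r$, we also see that $\Phi'_\varepsilon(x,y)\le(2/\delta)^t$, that $\Phi'_\varepsilon(x,y)\asymp\delta^{-t}$ with constants depending on $N,t,\varepsilon$, and that $\Phi'_\varepsilon(x,y)=1$ when $2\varepsilon\le\delta$.

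By (i), $\PP(E'_\varepsilon\cap F\ne\varnothing)=0$ if the Borel set $F$ is not $t$-large. If $F$ is $t$-large, then this probability tends to $1$ as $\varepsilon\downarrow0$, by the lower bound in (i) and dominated convergence. Conditioning on $E$, we get
\[
\lim_{\varepsilon\downarrow0}\PP(E\cap E'_\varepsilon\cap K\ne\varnothing)=\PP(E\cap K\text{ is $t$-large}).
\]
On the other hand, $E\cap E'_\varepsilon$ is the cutout set of the superposition of the two models. Its function is $\Phi\Phi'_\varepsilon$, which satisfies \eqref{eq:P} with constants $\min\{c,1/(2N)\}$ and $M$. The energy $\iint\Phi\Phi'_\varepsilon\,d\mu\,d\mu$ is infinite if $I_t(\mu)=\infty$, and otherwise it decreases to $I(\mu)$ as $\varepsilon\downarrow0$. Applying (i) to the superposition, we find that $\PP(E\cap K\text{ is $t$-large})$ lies between
\[
\sup\{I(\mu)^{-1}:\mu\in\cP(K),\ I_t(\mu)<\infty\}
\]
and $C$ times this number, with $C$ independent of $t$. By Frostman's theorem \cite[Chapter 8]{Mat}, a Borel set has dimension greater than $s$ if and only if it is $t$-large for some $t>s$. Letting $t\downarrow s$ finishes the proof.
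\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We return to the model of the Introduction and to the original metric, which is doubling by \eqref{eq:reg}. Set $p(x,t)=1$ for $t\ge1$. Section \ref{sec:conf} will need estimates that are uniform in an upper cutoff for the radii. For $0<\tau\le1$, let $E^\tau$, $\Phi^\tau$ and $I^\tau$ refer to the model that uses only the balls of radius at most $\tau$, and put
\[
q_\tau(x,t)=\frac{p(x,\tau)}{p(x,\min\{t,\tau\})}.
\]
This is nonincreasing in $t$, and $q_1=1/p$. The following computation is essentially that of \cite[Lemma 2.1]{OSW}.

\begin{lemma}\label{lem:reg}
With constants depending only on $Q$, $C_0$ and an upper bound for $\gamma$:
\begin{enumerate}[\upshape(i)]
\item $q_\tau(x,2t)\asymp q_\tau(x,t)\asymp q_\tau(y,t)$ whenever $t>0$ and $d(x,y)\le t$;
\item $\Phi^\tau(x,y)\asymp\Phi^\tau(\cB(x,t))\asymp q_\tau(x,t)$ whenever $t=d(x,y)>0$.
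\end{enumerate}
In particular, \eqref{eq:P} holds uniformly in $\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:reg}, $q_\tau(x,t)\le2^{\gamma C_0}q_\tau(x,2t)$. For $t<\tau$, a change of variables, \eqref{eq:reg} and the inequality $(r+t)^{-Q-1}\ge r^{-Q-1}-(Q+1)tr^{-Q-2}$ give
\begin{align*}
\int_t^\tau\HH(B(x,r-t))\,\rho(dr)&\ge\int_t^\tau\frac{\HH(B(x,r))}{(r+t)^{Q+1}}\,dr-C_0\\
&\ge\int_t^\tau\HH(B(x,r))\,\rho(dr)-(Q+2)C_0.
\end{align*}
If $z\in B(x,r-t)$, then $\cB(x,t)\subset B(z,r)$, and so $z\in B(y,r)$ whenever $d(x,y)\le t$. Thus both $q_\tau(y,t)$ and $\Phi^\tau(\cB(x,t))$ are $\gtrsim q_\tau(x,t)$. This is trivial for $t\ge\tau$. Now (i) follows by symmetry. A ball containing two points at distance $t$ has radius greater than $t/2$, so $\Phi^\tau(\cB(x,t))\le\Phi^\tau(x,y)\le q_\tau(x,t/2)$ for $t=d(x,y)$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
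By Lemma \ref{lem:reg}, Theorem \ref{thm:gen} applies, and
\begin{equation}\label{eq:kernel}
\Phi(x,y)\asymp1/p(x,d(x,y))\qquad(x\ne y).
\end{equation}
We obtain \eqref{eq:hit}. For \eqref{eq:law}, we must show that $\kappa_s=\capa_s$.

Let $t\ge0$. By \eqref{eq:kernel},
\[
\frac{\mu(B(x,r))}{r^tp(x,r)}\lesssim\int d(x,y)^{-t}\Phi(x,y)\,d\mu(y).
\]
Therefore
\begin{equation}\label{eq:endim}
I_t(\mu)<\infty\quad\Longrightarrow\quad\dim_\gamma\mu\ge t,
\end{equation}
and $\kappa_s\le\capa_s$. Conversely, let $s<t<t'<\dim_\gamma\mu$. The sets
\[
F_j=\{x:\mu(B(x,2^{-k}))\le j2^{-kt'}p(x,2^{-k})\text{ for all }k\ge0\}
\]
satisfy $\mu(F_j)\uparrow1$. Summing over dyadic annuli, we get for $x\in F_j$
\[
\int d(x,y)^{-t}\Phi(x,y)\,d\mu(y)\lesssim1+j\sum_{k\ge0}2^{-k(t'-t)}.
\]
So $I_t(\mu_{F_j})<\infty$. As $I(\mu_{F_j})\le\mu(F_j)^{-2}I(\mu)$, we conclude that $\capa_s\le\kappa_s$.

Since $I(\mu_{F_j})<\infty$, the same argument shows that $\capa_s(K)>0$ exactly when $D_\gamma(K)>s$. This identifies the essential supremum of $\dim_H(E\cap K)$. If $D_\gamma(K)<0$, then $\capa(K)=0$ by \eqref{eq:endim} with $t=0$. Finally, $D_0(X)=Q$ and $c_0\le\ad(\HH,x,r)\le C_0$, so $\gamma\mapsto D_\gamma(X)$ is continuous and decreases strictly to $-\infty$. By what we have proved, its zero is $\gamma_0$.
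\end{proof}

\begin{remarks}\label{rem:main}
(i) If $K\subset\Delta(\alpha)$, then $D_\gamma(K)=\dim_HK-\gamma\alpha$ by Frostman's lemma. Thus $D_\gamma(X)\ge m(\gamma)$ always holds. Under the hypotheses of \cite[Theorem 1.1]{OSW} the two numbers have the same positive part, namely the cutout dimension.

(ii) Here is an example where $m(\gamma)$ gives no information. Let $X=\{0,1\}^\N$ with the uniform measure $\HH$, and let $d(x,y)=a_n2^{-n}$ when the longest common prefix of $x$ and $y$ has length $n$, where $a_n\in\{3/4,1\}$. Then $Q=1$, and for every $x$,
\[
\ad(\HH,x,2^{-n})=\frac1{2n\log2}\sum_{k<n}\frac1{a_k}+o(1).
\]
If $a_n$ alternates between its two values on rapidly growing blocks, then every $\Delta(\alpha)$ is empty. Any measure on $X$ has upper local dimension at most $1$ almost everywhere, and $\HH$ has local dimension $1$. Hence $D_\gamma(X)=1-2\gamma/(3\log2)$.

(iii) Suppose $D=D_\gamma(K)>0$. Letting $s\uparrow D$ in \eqref{eq:law} shows that $\dim_H(E\cap K)=D$ with positive probability if and only if $\inf_{0\le s<D}\capa_s(K)>0$.
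\end{remarks}

\section{Almost sure dimension in self-conformal spaces}\label{sec:conf}

\subsection{The support of the random measure}

In this subsection, $\HH$ is still an arbitrary $Q$-regular measure. For $\mu\in\cP(X)$, the measures
\[
d\nu_t(x)=p(x,t)^{-1}\mathbf 1_{E_t}(x)\,d\mu(x)
\]
form a martingale. As $t\downarrow0$, they almost surely converge weakly to a measure $\nu$ carried by $E$; see \cite{Ka87}. We say that $\nu$ is \emph{generated} by $\mu$.

\begin{prop}\label{prop:supp}
Let $\mu\in\cP(X)$ be a doubling measure of full support, let $G\subset X$ be open, and let $\beta>0$. Suppose that
\begin{equation}\label{eq:decay}
\frac{\mu(B(x,t))}{p(x,t)}\lesssim\Big(\frac tr\Big)^\beta\frac{\mu(B(x,r))}{p(x,r)}\qquad\text{whenever }0<t\le r\le1\text{ and }B(x,r)\subset G.
\end{equation}
Then almost surely, every open set $V\subset G$ that meets $E$ satisfies $\nu(V)>0$ and $\dim_H(E\cap V)\ge\beta$.
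\end{prop}

\begin{proof}
\emph{Step 1: energy of balls.} Call $B=B(x,r)$ \emph{admissible} if $r\le1/2$ and $B(x,3r)\subset G$. Let $0\le s<\beta$ and $y\in B$. Then $B\subset B(y,2r)\subset G$, and $\mu\{y\}=0$ by \eqref{eq:decay}. By Lemma \ref{lem:reg}, \eqref{eq:decay} and doubling,
\[
\int_B\frac{\Phi(y,z)}{d(y,z)^s}\,d\mu(z)\lesssim\sum_{k\ge0}(2^{-k}r)^{-s}\frac{\mu(B(y,2^{1-k}r))}{p(y,2^{1-k}r)}\lesssim r^{-s}\frac{\mu(B)}{p(x,r)}.
\]
Thus, with a constant depending on $s$,
\begin{equation}\label{eq:ballenergy}
I_s(\mu_B)\lesssim r^{-s}/p(x,r).
\end{equation}

\emph{Step 2: a comparison at all scales.} Let $\nu^\tau_t$ and $\nu^\tau$ be the analogues of $\nu_t$ and $\nu$ for the model with radii at most $\tau$. We claim that there is $c_1>0$ such that
\begin{equation}\label{eq:uniform}
\PP(\nu^\tau(O)>0)\ge c_1\PP(E^\tau\cap O\ne\varnothing)\qquad\text{for all open }O\subset G\text{ and }0<\tau<1.
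\end{equation}
Let $\sigma$ be a probability measure with compact support in $O$ and $I^\tau(\sigma)<\infty$. Take $r<\tau/2$ so small that $B(x,3r)\subset O$ for all $x\in\supp\sigma$. Choose a maximal set $\{x_i\}\subset\supp\sigma$ with mutual distances at least $4r$, and partition $\supp\sigma$ into Borel sets $V_i\subset B(x_i,4r)$. Put
\[
B_i=B(x_i,r),\qquad\sigma'=\sum_i\sigma(V_i)\mu_{B_i}.
\]
Let $i\ne j$ and $\delta=d(x_i,x_j)$. For $(x',y')\in B_i\times B_j$ and $(x,y)\in V_i\times V_j$, we have $d(x',y')\ge\delta/2$, while $d(x,y)$ and $d(x,x')$ are at most $3\delta$. By Lemma \ref{lem:reg},
\[
\Phi^\tau(x',y')\lesssim q_\tau(x',\delta/2)\asymp q_\tau(x,3\delta)\lesssim\Phi^\tau(x,y).
\]
On $B_i\times B_i$ the same lemma gives $\Phi^\tau\asymp p(x_i,\tau)\Phi$. So by \eqref{eq:ballenergy} with $s=0$, for all $x,y\in V_i$,
\[
I^\tau(\mu_{B_i})\lesssim q_\tau(x_i,r)\asymp q_\tau(x,8r)\lesssim\Phi^\tau(x,y).
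\]
Together these estimates give $I^\tau(\sigma')\lesssim I^\tau(\sigma)$, uniformly in $\tau$, $O$ and $\sigma$.

Write $\sigma'=\varphi\mu$, where $\varphi$ is bounded and vanishes outside a compact set $F\subset O$. The martingale $\int\varphi\,d\nu^\tau_t$ has mean $1$ and second moment at most $I^\tau(\sigma')$. Its limit is therefore positive with probability at least $1/I^\tau(\sigma')$. On that event $\nu^\tau(F)\ge\limsup_{t\downarrow0}\nu^\tau_t(F)>0$. Taking the supremum over $\sigma$ and using Theorem \ref{thm:gen}(i), whose constant is independent of $\tau$, we obtain \eqref{eq:uniform}.

\emph{Step 3: boundaries of the large balls.} Fix an open set $V\subset G$. Let $\mathcal F_\tau$ be generated by the finitely many points $(z_i,r_i)\in\mathcal Y$ with $r_i>\tau$, and put $O_\tau=V\setminus\bigcup_i\cB(z_i,r_i)$. We claim that almost surely
\begin{equation}\label{eq:interior}
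E\cap V\ne\varnothing\quad\Longrightarrow\quad E^\tau\cap O_\tau\ne\varnothing.
\end{equation}
Condition on $E^\tau$, on the number $n$ of these points, and on $z_1,\dots,z_n$. We may assume $n\ge1$. The vector of radii then has an absolutely continuous law. For a compact set $F\subset V$ that meets $E^\tau$, put
\[
g(r_1,\dots,r_n)=\max_{x\in E^\tau\cap F}\ \min_i\,(d(x,z_i)-r_i).
\]
Then $E$ meets $F$ exactly when $g\ge0$, and $E^\tau\cap O_\tau$ meets $F$ exactly when $g>0$. Adding $a$ to all the radii subtracts $a$ from $g$. So $\{g=0\}$ meets each line of direction $(1,\dots,1)$ in one point, and is Lebesgue null. Since $V$ is a countable union of compact sets, \eqref{eq:interior} follows.

\emph{Step 4: conclusion.} On the open set $O_\tau$ we have $\nu_t\ge\nu_t^\tau$ for $t<\tau$, and hence $\nu\ge\nu^\tau$. The set $O_\tau$ is determined by $\mathcal F_\tau$, and $(E^\tau,\nu^\tau)$ is independent of $\mathcal F_\tau$. By \eqref{eq:uniform} and \eqref{eq:interior},
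\[
\PP(\nu(V)>0\mid\mathcal F_\tau)\ge c_1\PP(E\cap V\ne\varnothing\mid\mathcal F_\tau).
\]
Let $\tau=2^{-k}\to0$. By L\'evy's zero-one law, the two conditional probabilities converge to the indicators of the events. Thus $\nu(V)>0$ almost surely on $\{E\cap V\ne\varnothing\}$.

Apply this to a countable base of $G$ consisting of admissible balls $B$. For $0\le s<\beta$, lower semicontinuity, Fatou's lemma and \eqref{eq:ballenergy} give
\[
\EE\iint_{B\times B}d(x,y)^{-s}\,d\nu\,d\nu\le\mu(B)^2I_s(\mu_B)<\infty.
\]
So $\dim_H(E\cap B)\ge\beta$ almost surely on $\{\nu(B)>0\}$.
\end{proof}

\subsection{Self-conformal sets}

Let $g_1,\dots,g_\ell$, $\ell\ge2$, be injective conformal contractions of class $C^{1+\varepsilon}$ on a Riemannian manifold, with nonvanishing derivatives. Let $X=\bigcup_ig_i(X)$ be their attractor, and assume the \emph{strong separation condition}: the sets $g_i(X)$ are disjoint. For a word $u=u_1\cdots u_n$, write
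\[
g_u=g_{u_1}\circ\dots\circ g_{u_n},\qquad X_u=g_u(X),\qquad r_u=\max_X|g_u'|.
\]
Let $x|n$ be the word of length $n$ with $x\in X_{x|n}$. Let $Q=\dim_HX$, and let $\HH_0$ be the normalised $Q$-dimensional Hausdorff measure on $X$.

We recall some standard facts; see \cite[Chapters 4 and 5]{Fa97} and \cite{Pa}. The measure $\HH_0$ is $Q$-regular, and $\HH_0(g_uF)=\int_F|g_u'|^Q\,d\HH_0$. There are $0<a_1\le a_2<1$ with $a_1^{|u|}\le r_u\le a_2^{|u|}$. Moreover, for $x\in X$,
\begin{equation}\label{eq:bd}
|g_u'(x)|\asymp\diam X_u\asymp r_u,\qquad r_{uv}\asymp r_ur_v,\qquad\dist(X_u,X\setminus X_u)\gtrsim r_u.
\end{equation}

In this subsection and in the Appendix, $\Delta$, $f$, $m$, $c_0$ and $C_0$ refer to $\HH_0$. Fix points $x_u\in X_u$ and put
\[
J(x,t)=\int_{\min\{t,1\}}^1\HH_0(B(x,r))\,\rho(dr),\qquad J_u=J(x_u,r_u).
\]
By Lemma \ref{lem:reg}(i),
\begin{equation}\label{eq:Ju}
J(x,t)=J_u+O(1)\qquad\text{if }x\in X_u\text{ and }t\asymp r_u.
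\end{equation}
The next proposition is proved in the Appendix.

\begin{prop}\label{prop:gibbs}
For each $b\ge0$ there is $\mu_b\in\cP(X)$ such that
\begin{equation}\label{eq:gibbs}
\mu_b(X_u)\asymp r_u^{m(b)}e^{-bJ_u},\qquad\mu_b(B(x,r))\asymp r^{m(b)}e^{-bJ(x,r)}\quad(0<r\le1),
\end{equation}
uniformly for $b$ in bounded sets. It is carried by a set $\Delta(\alpha)$ with $f(\alpha)-b\alpha=m(b)$. Also, $m(0)=Q$.
\end{prop}

Average densities lie in $[c_0,C_0]$, so $m(b)-m(b')\asymp b'-b$ for $b<b'$. Thus $m$ is continuous and has the unique zero
\[
\gamma_*=\max\{f(\alpha)/\alpha:\Delta(\alpha)\neq\varnothing\}.
\]

\begin{theorem}\label{thm:conf}
Let $X$ be a self-conformal set as above.
\begin{enumerate}[\upshape(i)]
\item If $\HH=\HH_0$, then $\PP(E\ne\varnothing)\asymp\max\{0,\gamma_*-\gamma\}$, uniformly in $\gamma>0$. In particular, $E=\varnothing$ almost surely at the critical intensity $\gamma_0=\gamma_*$.
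\item Let $\HH=\HH_0$ and $\gamma<\gamma_*$, and let $\nu$ be generated by $\mu_\gamma$. Almost surely, $\supp\nu=E$, and $\dim_H(E\cap V)=m(\gamma)$ for every open set $V$ that meets $E$.
\item Let $\HH=h\HH_0$ with $h$ continuous and positive, and let $\gamma>0$. Almost surely on $\{E\ne\varnothing\}$,
\[
\dim_HE=m\big(\gamma\min_Eh\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By monotonicity it is enough to consider $\gamma_*/2\le\gamma\le\gamma_*$, and all constants will be uniform in this range. Write $m=m(\gamma)\asymp\gamma_*-\gamma$. Let $x\neq y$, and let $w$ be the longest word with $x,y\in X_w$. By \eqref{eq:kernel}, \eqref{eq:bd} and \eqref{eq:Ju}, $\Phi(x,y)\asymp e^{\gamma J_w}$. If $u$ is a prefix of $w$, then \eqref{eq:reg} and \eqref{eq:Ju} give
\[
J_w-J_u\ge c_0(|w|-|u|)\log(1/a_2)-O(1).
\]
Hence $\Phi(x,y)\asymp\sum_{u:\,x,y\in X_u}e^{\gamma J_u}$. For $x=y$ both sides are infinite. So for all $\sigma\in\cP(X)$,
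\[
I(\sigma)\asymp\sum_{n\ge0}\sum_{|u|=n}e^{\gamma J_u}\sigma(X_u)^2 .
\]
By \eqref{eq:gibbs}, $\sum_{|u|=n}e^{-\gamma J_u}\lesssim a_1^{-nm}$. The Cauchy--Schwarz inequality then gives
\[
I(\sigma)\gtrsim\sum_{n\ge0}a_1^{nm}\gtrsim1/m,
\]
which is infinite when $m=0$. For $m>0$, \eqref{eq:gibbs} also gives
\[
I(\mu_\gamma)\asymp\sum_ur_u^m\mu_\gamma(X_u)\le\sum_{n\ge0}a_2^{nm}\lesssim1/m.
\]
Thus $\capa(X)\asymp m$, and (i) follows from \eqref{eq:hit}.

(ii) and (iii). Let $\HH=h\HH_0$. We begin with the upper bound. Let $b>0$, $K=\{\gamma h>b\}$ and $\sigma\in\cP(K)$. The set of $x$ with $\sigma(X_{x|n})<n^{-2}\mu_b(X_{x|n})$ has $\sigma$-measure at most $n^{-2}$. By the Borel--Cantelli lemma and \eqref{eq:gibbs}, for $\sigma$-almost every $x$ and $r=2\diam X_{x|n}$,
\[
\frac{\log\sigma(B(x,r))}{\log r}\le m(b)+b\ad(\HH_0,x,r)+o(1)\le m(b)+\gamma\ad(\HH,x,r)+o(1).
\]
The second inequality holds because $K$ is open. Thus $D_\gamma(K)\le m(b)$ whenever $K\neq\varnothing$. By Theorem \ref{thm:main}, almost surely either $E\cap K=\varnothing$ or $0\le\dim_H(E\cap K)\le m(b)$. Taking rational $b\uparrow\gamma\min_Eh$, we get
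\begin{equation}\label{eq:upper}
0\le\dim_HE\le m\big(\gamma\min_Eh\big)\qquad\text{almost surely on }\{E\ne\varnothing\}.
\end{equation}

Next let $m(b)>0$, and let $G$ be the interior of $\{\gamma h\le b\}$. If $B(x,r)\subset G$ and $t\le r\le1$, then
\[
p(x,r)/p(x,t)\le\exp\big(bJ(x,t)-bJ(x,r)\big).
\]
By \eqref{eq:gibbs}, $\mu_b$ is doubling and satisfies \eqref{eq:decay} with $\beta=m(b)$. For $h\equiv1$, take $b=\gamma$, so that $G=X$. Proposition \ref{prop:supp} and \eqref{eq:upper} then give (ii).

For general $h$, apply Proposition \ref{prop:supp} to all rational $b>0$ with $m(b)>0$. On $\{E\neq\varnothing\}$ it yields $\dim_HE\ge m(b)$ for every such $b>\gamma\min_Eh$. If $m(\gamma\min_Eh)>0$, let $b\downarrow\gamma\min_Eh$ to get equality in \eqref{eq:upper}. Otherwise \eqref{eq:upper} is already an equality.
\end{proof}

\begin{remarks}
(i) Let $X=[0,1]^N$ with $\HH=\mu=\mathcal L^N|_X$, and let $v_N$ be the volume of the unit ball. For $\gamma v_N<N$, Proposition \ref{prop:supp} applies with $G=(0,1)^N$ and $\beta=N-\gamma v_N$. When $N=1$ the endpoints are almost surely covered, so $\PP(E\ne\varnothing,\ \nu(X)=0)=0$. This is the case singled out in \cite[Remark 3.4]{OSW}, following \cite{SS}.

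(ii) If $F$ is compact and $V\supset F$ is open, then the balls that miss $F$ cover $X\setminus V$ with positive probability, independently of $E\cap F$. So any open set $V$ that meets $E$ with positive probability satisfies $\PP(\varnothing\ne E\subset V)>0$. If $m(\gamma\max h)>0$, this applies to every nonempty open set, by \eqref{eq:ballenergy}. The dimension in Theorem \ref{thm:conf}(iii) is then random unless $h$ is constant.

This matters because the natural measure is described in \cite{OSW} as the invariant $Q$-regular probability measure. It has the form $h\HH_0$ with $h$ continuous and positive. For self-similar sets $h\equiv1$. When $h$ is not constant, the conjectured constancy of the dimension has to be replaced by Theorem \ref{thm:conf}(iii).

(iii) Strong separation cannot be weakened to the open set condition in Theorem \ref{thm:conf}(ii). Take $X=[0,1]^3$ and $2<\gamma v_3<3$. By Remark \ref{rem:main}(i), $D_\gamma$ equals $3-\gamma v_3>0$ for the open cube, and takes the larger value $2-\gamma v_3/2$ for an open face. By the previous remark, with positive probability $E$ is nonempty and lies in the open cube. Its dimension is then smaller than the cutout dimension.
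\end{remarks}

\section{Application to Dvoretzky coverings}\label{sec:dv}

Let $\omega_1,\omega_2,\dots$ be independent points with a common law $\HH$ on a compact doubling space $X$. Let $U_1(z)\supset U_2(z)\supset\cdots$ be open sets, measurable in $z\in X$ in the sense of Section \ref{sec:aux}, and write $U_n=U_n(\omega_n)$. We say that $K$ is \emph{covered} if $K\subset\limsup_nU_n$ almost surely. The cutout model on $Z=\N\times X$, with $\Lambda$ the product of counting measure and $\HH$, has
\begin{equation}\label{eq:dvPhi}
\Phi(F)=\exp\sum_{n\ge1}\PP(F\subset U_n).
\end{equation}
The passage between the two models is a Poissonisation argument of the kind used in \cite{Ka90}.

\begin{lemma}\label{lem:depois}
Suppose that \eqref{eq:dvPhi} satisfies \eqref{eq:P} and that $\epsilon_n:=\sup_x\PP(x\in U_n)=O(n^{-9/10})$. Then a Borel set $K$ is covered if and only if $\capa(K)=0$.
\end{lemma}

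\begin{proof}
Suppose $\capa(K)>0$, and take $\mu$ of finite energy on a compact set $F\subset K$. Choose $j$ with $\epsilon_n\le1/2$ for $n\ge j$. For these $n$,
\[
\frac{\PP(x\notin U_n,\ y\notin U_n)}{\PP(x\notin U_n)\PP(y\notin U_n)}\le1+\frac{\PP(x,y\in U_n)}{(1-\epsilon_n)^2}\le\exp\big(\PP(x,y\in U_n)+O(\epsilon_n^2)\big).
\]
Since $\sum\epsilon_n^2<\infty$, the variables $\int\prod_{n=j}^k\big(\mathbf 1_{\{x\notin U_n\}}/\PP(x\notin U_n)\big)\,d\mu(x)$ have mean $1$ and second moments $\lesssim I(\mu)$. As in the proof of Theorem \ref{thm:gen}(i), $F\not\subset\bigcup_{n\ge j}U_n$ with positive probability.

Suppose $\capa(K)=0$. Let $P_k$ be Poisson variables with means $1-k^{-1/4}$, independent of each other and of $(\omega_n)$, and let $S_k=P_1+\dots+P_k$. The pairs $(k,\omega_n)$ with $S_{k-1}<n\le S_k$ form a Poisson process on $\N\times X$. Restrict it to $k\ge j$. Since $\sum k^{-1/4}\epsilon_k<\infty$, its function $\Phi$ is comparable to \eqref{eq:dvPhi}, uniformly in $F$. So Theorem \ref{thm:gen}(i) shows that its cutout set almost surely misses $K$. This holds for every $j$. Hence almost surely each point of $K$ lies in $U_k(\omega_n)$ for infinitely many of these pairs.

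Now $S_k$ is Poisson with mean at most $k-k^{3/4}$, so $\PP(S_k>k)\le e^{-\sqrt k/2}$ by Chernoff's bound. Almost surely, all but finitely many pairs therefore have $n\le k$, and for them $U_k(\omega_n)\subset U_n$.
\end{proof}

\begin{theorem}\label{thm:dvQ}
Let $\HH$ be a $Q$-regular probability measure, let $a>0$, and let $U_n=B(\omega_n,an^{-1/Q})$. A Borel set is covered if and only if it has zero capacity in the sense of Theorem \ref{thm:main} with $\gamma=Qa^Q$. In particular, a strongly separated self-conformal set with $\HH=\HH_0$ is covered if and only if $Qa^Q\ge\gamma_*$.
\end{theorem}

\begin{proof}
For compact $F$, the function $\phi(r)=\HH\{z:F\subset B(z,r)\}$ is nondecreasing with values in $[0,1]$. Hence, uniformly in $F$,
\[
\sum_{n\ge1}\phi(an^{-1/Q})=\int_{a^Q}^\infty\phi(at^{-1/Q})\,dt+O(1)=Qa^Q\int_0^1\phi\,d\rho+O(1).
\]
Thus \eqref{eq:dvPhi} is comparable to the function $\Phi$ of the model with intensity $\gamma\HH\times\rho$. Also $\epsilon_n=O(1/n)$. Apply Lemmas \ref{lem:reg} and \ref{lem:depois}, and then \eqref{eq:hit} and Theorem \ref{thm:conf}(i).
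\end{proof}

\begin{theorem}\label{thm:torus}
Let $W\subset\R^N$ be a bounded open convex set containing $0$, and let $r_1\ge r_2\ge\dots>0$ tend to $0$. Let the points $\omega_n\in\T^N$ have a density $h$ with $0<h_0\le h\le h_1<\infty$, and put $U_n=\omega_n+r_nW$. A Borel set $K\subset\T^N$ is covered if and only if
\[
\iint\exp\Big(\sum_{n\ge1}\PP(x,y\in U_n)\Big)\,d\mu(x)\,d\mu(y)=\infty\qquad\text{for all }\mu\in\cP(K).
\]
For $h\equiv1$, the torus is covered if and only if $\int_{\T^N}\exp\big(\sum_n\PP(0,x\in U_n)\big)\,dx=\infty$.
\end{theorem}

\begin{proof}
We use Euclidean distances and write $|A|$ for volume. Dropping finitely many terms, we may assume $r_1\diam W\le1/2$. Choose $b>0$ with $\cB(0,b)\subset W$, and put $c=h_0b/(2Nh_1\diam W)$. We claim that for $t=d(x,y)>0$ and every $n$,
\begin{equation}\label{eq:termwise}
\PP(x,y\in U_n)\le\PP(\cB(x,ct)\subset U_n).
\end{equation}
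This gives \eqref{eq:P} with $M=1$.

Put $A=r_nW$. We may assume $t<\diam A$, as otherwise the left side is zero. Let $v\in\R^N$ represent $y-x$ and have length $t$, and let $k=\lceil\diam A/t\rceil\le2\diam A/t$. Then $A\cap(A-kv)=\varnothing$, so $|A|\le k|A\setminus(A-v)|$. Since $t+\diam A<1$, projecting to the torus creates no further overlaps, and
\[
\PP(x\in U_n,\ y\notin U_n)\ge h_0|A\setminus(A-v)|\ge\frac{h_0|A|t}{2\diam A}.
\]
Put $\eta=ct/(br_n)<1$. By convexity, $(1-\eta)A+\cB(0,ct)\subset A$. Hence
\[
\PP\big(x\in U_n,\ \cB(x,ct)\not\subset U_n\big)\le h_1|A\setminus(1-\eta)A|\le h_1N\eta|A|=\frac{h_0|A|t}{2\diam A}.
\]
Subtracting these two probabilities from $\PP(x\in U_n)$ proves \eqref{eq:termwise}.

If $r_n^N\le n^{-9/10}$ for all large $n$, the first assertion now follows from Lemma \ref{lem:depois}. Otherwise take a large $n$ with $r_n^N>n^{-9/10}$, and cover $\T^N$ by $O(n)$ balls of radius $br_n/2$. For $k\le n$, such a ball lies in $U_k$ as soon as it contains $\omega_k$. So the sets $U_k$ with $n/2<k\le n$ fail to cover $\T^N$ with probability $O(n\exp(-c'n^{1/10}))$, where $c'>0$. As $n$ can be arbitrarily large, $\T^N$ is covered. The same estimate holds for the Poisson model defining \eqref{eq:dvPhi}, so $\capa(\T^N)=0$ by Theorem \ref{thm:gen}(i). In this case both sides of the equivalence hold for every $K$.

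If $h\equiv1$, the functions $x\mapsto\exp\sum_{n\le j}\PP(0,x\in U_n)$ are continuous and positive definite. Lebesgue measure minimises the energy for each of them, and hence for their increasing limit. This gives the last assertion.
\end{proof}

For Euclidean balls, the last assertion is Zhou's theorem \cite{Zh}. We do not treat arbitrary measures together with arbitrary radii in dimension $N\ge2$.

\appendix
\section{}

We prove Proposition \ref{prop:gibbs}. In \cite{OSW}, following Falconer \cite{Fa92}, the integrals $J$ are shown to be asymptotically additive. The critical case requires a bounded error.

\begin{lemma}\label{lem:add}
$J_{uv}=J_u+J_v+O(1)$, uniformly in the words $u$ and $v$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon\le1$. For all words $u$ and distinct $x,y\in X$,
\begin{equation}\label{eq:dist}
\Big|\log\frac{|g_u'(y)|}{|g_u'(x)|}\Big|+\Big|\log\frac{d(g_ux,g_uy)}{|g_u'(x)|\,d(x,y)}\Big|\lesssim d(x,y)^\varepsilon.
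\end{equation}
For a single letter, this follows from conformality and the H\"older condition when $d(x,y)$ is small, and from compactness and injectivity otherwise. For a general word, telescope over its letters; the errors form a geometric series because the maps are contractions.

Fix $u$ and $x\in X$, and put
\[
a=|g_u'(x)|,\qquad\psi(r)=\HH_0(B(x,r)),\qquad\tilde\psi(r)=a^{-Q}\HH_0(B(g_ux,ar)).
\]
By \eqref{eq:bd}, there is $0<\delta<1$, independent of $u$ and $x$, such that $B(g_ux,ar)\subset X_u$ for $r\le\delta$. Let $2t\le\delta$. By \eqref{eq:dist} and the transformation rule for $\HH_0$, there is $0<\eta=O(t^\varepsilon)$ with
\[
e^{-\eta}\psi(e^{-\eta}r)\le\tilde\psi(r)\le e^\eta\psi(e^\eta r)\qquad(t\le r\le2t).
\]
The function $\psi$ lies between the same two bounds. Since $\psi(r)\lesssim r^Q$,
\[
\int_t^{2t}e^{\pm\eta}\psi(e^{\pm\eta}r)\,\rho(dr)=e^{\pm(Q+1)\eta}\int_{e^{\pm\eta}t}^{2e^{\pm\eta}t}\psi\,d\rho=\int_t^{2t}\psi\,d\rho+O(\eta).
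\]
Hence $\int_t^{2t}|\tilde\psi-\psi|\,d\rho\lesssim t^\varepsilon$. Summing over $t=2^{-k}\delta$, $k\ge1$, and using \eqref{eq:reg} on $[\delta,1]$, we get $\int_0^1|\tilde\psi-\psi|\,d\rho\lesssim1$. Consequently, for $0<t\le1$,
\[
J(g_ux,at)-J(g_ux,a)=\int_t^1\tilde\psi\,d\rho=J(x,t)+O(1).
\]
Take $x=x_v$ and $t=r_v$, and use \eqref{eq:bd} and \eqref{eq:Ju}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gibbs}]
We follow the usual construction of Gibbs measures for almost additive potentials (see \cite{Ba}), keeping track of the constants. For $s\in\R$, put $w_u=r_u^se^{-bJ_u}$ and $Z_n=\sum_{|u|=n}w_u$. By Lemma \ref{lem:add}, $w_{uv}\asymp w_uw_v$ and $Z_{n+k}\asymp Z_nZ_k$, uniformly for bounded $(s,b)$. Fekete's lemma gives a number $P(s)$ with $Z_n\asymp e^{nP(s)}$, with the same constants. Since $a_1^{|u|}\le r_u\le a_2^{|u|}$, the function $P$ is continuous and decreases strictly from $+\infty$ to $-\infty$.

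From now on let $s$ be its zero, so that $Z_n\asymp1$. We have $\sum_{|u|=n}r_u^Q\asymp1$ and $r_u^{bC_0}\le e^{-bJ_u}\le r_u^{bc_0}$. Thus $Q-bC_0\le s\le Q-bc_0$, and all constants are uniform for bounded $b$.

The cylinders $X_u$ are open and closed in $X$. So any weak limit point $\sigma$ of the measures $Z_n^{-1}\sum_{|u|=n}w_u\delta_{x_u}$ satisfies $\sigma(X_u)\asymp w_u$. Let $S\colon X\to X$ be the map equal to $g_i^{-1}$ on $X_i$. Then $\sigma(S^{-k}X_u)\asymp Z_kw_u\asymp w_u$. Hence any weak limit point $\mu_b$ of $\frac1n\sum_{k<n}S^k_*\sigma$ is $S$-invariant and satisfies $\mu_b(X_u)\asymp w_u$. By \eqref{eq:bd}, a ball $B(x,r)$ with $r\le1$ lies between two cylinders that contain $x$ and have diameters comparable to $r$. With \eqref{eq:Ju}, this gives
\begin{equation}\label{eq:balls}
\mu_b(B(x,r))\asymp r^se^{-bJ(x,r)}.
\end{equation}

It remains to show that $s=m(b)$. The estimate $\mu_b(X_u\cap S^{-|u|}F)\asymp\mu_b(X_u)\mu_b(F)$ holds for cylinders $F$, and hence for Borel sets. For invariant $F$ it implies $\mu_b(F'\cap F)\gtrsim\mu_b(F')\mu_b(F)$ for all Borel sets $F'$. Taking $F'=X\setminus F$ shows that $\mu_b$ is ergodic. By Lemma \ref{lem:add} and Kingman's subadditive ergodic theorem, $J_{x|n}/n$ and $-n^{-1}\log r_{x|n}$ converge $\mu_b$-almost everywhere to positive constants. Thus $\mu_b(\Delta(\alpha_b))=1$, where $\alpha_b$ is their ratio.

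By \eqref{eq:balls}, $\mu_b$ has local dimension $s+b\alpha$ at every point of $\Delta(\alpha)$. So $f(\alpha)\le s+b\alpha$ whenever $\Delta(\alpha)\ne\varnothing$, with equality for $\alpha=\alpha_b$. Hence $s=m(b)=f(\alpha_b)-b\alpha_b$. For $b=0$, the bounds on $s$ give $m(0)=Q$.
\end{proof}

\end{document}
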